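\documentclass[twocolumn]{article}
\usepackage[margin=19mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCCE}{\ensuremath{\mathcal{RCC}8}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\rim}{\operatorname{rim}}

\title{On the Undecidability of Topological Inference\\ for Moving Regions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether an \RCCE{} description can be realized by disc-homeomorphs in the plane is decidable in \NP. We show that decidability is lost once the regions move continuously. There is a fixed graph for which it is r.e.-complete to decide whether two given intersection representations, by polygons or by arcs, can be deformed into each other without changing which pairs meet. Further, for some fixed number of discs, it is undecidable whether a given finite sequence of complete \RCCE{} descriptions is exhibited by a motion. No Boolean operations on regions are used. In $\R^3$, by contrast, any two representations of a graph by overlapping balls can be deformed into each other.
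\end{abstract}

\section{Introduction}

Qualitative Spatial Reasoning seeks to determine, from a description in terms such as `touches' and `overlaps', which arrangements of objects are possible and how they can change. The calculus \RCCE{} \cite{RCC} was put to both uses from the outset: it describes static scenes, and it underlies the qualitative simulation of regions that move and deform \cite{CCR}. In either case, the answers are informative only if they hold for reasonable regions of Euclidean space.

For static scenes in the plane, the basic question is that of \emph{topological inference} \cite{GPP}: can given \RCCE{} constraints be satisfied by disc-homeomorphs? It includes the recognition of \emph{string graphs}, the intersection graphs of plane arcs. After decades, the problem was shown to be decidable \cite{PT,SS}, and indeed in \NP{} \cite{SSS}. How far does this decidability reach? Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev proved that it fails when connectedness is combined with Boolean operations on regions \cite{KNPZ11,KNPZ13}. They traced the failure to the interplay of these two features, and proposed limiting that interplay as a route to better-behaved languages. Connectedness without Boolean operations was subsequently examined in \cite{KPZ}.

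For changing scenes, the known complexity results model continuity by a \emph{transition graph}, which lists the relations that may follow one another. Under that reading, \RCCE{} combined with Allen's interval calculus stays in \NP{} \cite{GN}; see also \cite{WHWN}. Davis worked out the transitions available to \emph{two} regions under several geometrical notions of continuity \cite{Davis}. Whether a sequence of descriptions of many regions is exhibited by an actual motion is a different matter. Recent work assumes a semantics for which the symbolic calculus is complete, and leaves the search for one as a research problem \cite{CS}. The nearest geometrical results we know of concern the rerouting of curves that do \emph{not} cross \cite{Ito,Brand,Redraw}. In particular, Ito et al.\ give a simple test, in a free group, for one system of disjoint plane curves to be reroutable to another.

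This paper shows that topological inference for moving regions is undecidable. Only the relation of contact is needed, the regions may be simple polygons, and their number is fixed. Sec.~\ref{sec:prelim} defines motions and shows that the choice of definition is largely immaterial. Sec.~\ref{sec:boards} describes an arrangement of regions that stores elements of a free group. Sec.~\ref{sec:undec} proves the two main results: deformability between representations of a fixed string graph is r.e.-complete (Theorem~\ref{thm:deform} and Corollary~\ref{cor:arcs}), and the set of qualitative behaviours of a fixed number of discs is not recursive (Theorem~\ref{thm:seq}). Sec.~\ref{sec:3d} shows that the deformation problem is trivial in $\R^3$. Proofs not given in the text are in the appendices.

We use two classical devices: Mihailova's subgroups of a product of free groups \cite{Mih}, which Makanina brought to bear on braid groups \cite{Mak}, and Birman's point-pushing maps (see \cite{FM}). Jordan curves are extracted from cycles of regions in the manner of \cite{KNPZ11}.

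\section{Constraint Networks and Motions}\label{sec:prelim}

An \emph{arrangement} $\fA$ in $\R^d$ assigns a non-empty, compact, connected set to each of finitely many variables. We use the same name for a variable and its set. We write $\fA\subseteq\fB$ for inclusion at every variable, and call $\fA$ \emph{polyhedral} if its sets are finite unions of simplices of any dimensions.

A \emph{network} is a conjunction of literals $C(x,y)$ and $\neg C(x,y)$, with $x$, $y$ distinct variables, where $C(x,y)$ means $x\cap y\neq\emptyset$. For a graph $G$, the network $\varphi_G$ contains $C(x,y)$ for each edge and $\neg C(x,y)$ for each non-edge. Its models are the \emph{representations} of $G$. A model of $\varphi$ is a \emph{ball model} (for $d=2$, a \emph{disc model}) if its sets are piecewise linear (PL) $d$-balls and, for each conjunct $C(x,y)$, the sets $x$ and $y$ \emph{partially overlap}: their interiors meet and neither includes the other. A \emph{scenario} assigns one of the eight \RCCE{} relations to every pair of variables. It determines which pairs are in contact, and all disc representations of $G$ have the same scenario.

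A \emph{motion} is a family of arrangements $\fA_t$, $t\in[0,1]$, such that, for each variable $x$ and open set $U$, the set of times at which $x\subseteq U$ is open. This is a weak requirement. It admits every family that is continuous in the Hausdorff metric, and it lets a set jump from $X$ to $X'$ by taking the value $X\cup X'$ for an instant. At the other extreme, a motion is \emph{tame} if it consists of finitely many stages, in each of which one set is carried by a compactly supported PL isotopy of $\R^d$ while the others rest.

Denote by $\sim_\varphi$ the equivalence relation generated by $\subseteq$ on the polyhedral models of $\varphi$, and abbreviate $\sim_{\varphi_G}$ to $\sim_G$. A \emph{thickening} of $\fA$ is a polyhedral arrangement with the same contacts whose sets include those of $\fA$ in their interiors. The following is proved in Appendix~\ref{app:motions}.

\begin{lemma}\label{lem:motion}
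Let $d\geq2$.
\textup{(i)} Every arrangement has a thickening. If a motion stays within the models of $\varphi$, then any thickenings of its two ends are $\sim_\varphi$-equivalent; so are the ends themselves, if they are polyhedral.
\textup{(ii)} Every polyhedral representation of $G$ is $\sim_G$-equivalent to a ball representation. For $d=2$ and rational coordinates, a rational one can be computed.
\textup{(iii)} Any two $\sim_\varphi$-equivalent ball models are joined by a tame motion through ball models of $\varphi$.
\end{lemma}

Thus, to show that discs can be moved in some way, we may use thin sets that grow loops and cut them again. To show that no motion exists, it suffices to find a quantity preserved by $\subseteq$.

\section{Regions that Store a Group Element}\label{sec:boards}

Let $F$ be the free group on $a_1,\dots,a_n$. For $S\subseteq\{1,\dots,n\}$, let $a_S$ be the product of the $a_i$, $i\in S$, in increasing order. Fix pairs of such sets $(S_j,S'_j)$, $0\le j\le k$, where $n,k\geq1$ and $S_0=S'_0=\emptyset$, and put
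\[
H=\langle\,(a_{S_j},a_{S'_j}) \mid 1\le j\le k\,\rangle\ \le\ F\times F.
\]
We draw a polyhedral arrangement $\fS$ in $\R^2$, with rational coordinates, and define $G$ to be its contact graph. Two kinds of set, the links and the curtains, are deferred to Sec.~\ref{sec:undec}.

\medskip\noindent\textbf{The building.}
Take two rectangles of equal width, the \emph{hall} directly above the \emph{cellar}. Cut the boundary of the hall into arcs, making no cut at its two lower corners, and cut the rest of the boundary of the cellar into arcs as well. These arcs are sets of $\fS$, called \emph{bricks}. The bricks around the hall form the \emph{inner cycle}; the two containing its lower corners are the \emph{corner bricks}. Replacing the bricks between them on the common side by the bricks of the cellar gives the \emph{outer cycle}. Both are induced cycles of $G$.

One brick, the \emph{floor}, takes up nearly all of the common side. Another, the \emph{sill}, takes up nearly all of the bottom of the cellar. Each further set that reaches the top of the hall does so at an inner point of a brick of its own, its \emph{door}. We use enough bricks for the doors, corner bricks, floor and sill to be at pairwise distance at least 3 along the cycles.

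Two short vertical segments, the \emph{posts}, hang from the top of the hall. Each is cut into two sets, a \emph{stalk} above and a \emph{knob} below. The lines through the posts divide the hall into three \emph{zones}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\scriptsize}]
\draw[very thick] (-1.1,3)--(7.4,3);
\draw[very thick] (0,0.6)--(7,0.6);
\foreach \x/\i in {0/0,1/1,6/2,7/3}
  {\draw (\x,0.6)--(\x,3.25); \node at (\x,3.42) {$t_{\i}$};}
\foreach \x in {2.5,4.5}{
  \fill[gray] (\x-0.2,1.6) rectangle (\x+0.2,2.0);
  \foreach \s in {-1,1}{
    \draw[very thick] (\x+\s*0.2,2.0)--(\x+\s*0.4,2.2);
    \draw[very thick] (\x+\s*0.2,1.6)--(\x+\s*0.4,1.4);
    \draw (\x+\s*0.4,2.2)--(\x+\s*0.4,3.25);}}
\foreach \x/\y/\z in {2.1/0.45/-0.25,2.9/0.3/-0.45,4.1/0.15/-0.65,4.9/0/-0.85}
  \draw (\x,1.4)--(\x,\y)--(\z,\y)--(\z,3.25);
\draw[dashed] (0.5,1.8)--(1.5,1.8)--(1.8,2.6)--(3.2,2.6)--(3.5,1.8)
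  --(3.8,2.6)--(5.2,2.6)--(5.5,1.8)--(6.5,1.8);
\draw[dashed] (1.5,1.8)--(1.8,1)--(3.2,1)--(3.5,1.8)--(3.8,1)--(5.2,1)--(5.5,1.8);
\foreach \x/\y/\l in {0.5/1.8/L,1.5/1.8/J_0,3.5/1.8/J_1,5.5/1.8/J_2,6.5/1.8/R,2.5/2.6/U_1,4.5/2.6/U_2,2.5/1/V_1,4.5/1/V_2}
  \node[fill=white,inner sep=1pt] at (\x,\y) {$\l$};
\node at (6.3,0.38) {beam};
\end{tikzpicture}
\caption{An outer board for $n=2$, with the graph $Y$ dashed. The token, tether and guard are not shown.}\label{fig:board}
\end{figure}

\medskip\noindent\textbf{The boards.}
Each zone holds a rectangular \emph{board}. Its \emph{rails} $t_0,\dots,t_r$ descend from their doors to a horizontal \emph{beam}, which runs from $t_0$ to $t_r$. The middle board has $r=2k+1$, and its rails divide it into \emph{faces} $0,\dots,2k$.

The two outer boards have $r=3$ (Fig.~\ref{fig:board}). Between $t_1$ and $t_2$ lies a row of $n$ small squares, the \emph{hubs}. Four disjoint segments, the \emph{pegs}, issue from the corners of each hub. From each upper peg, an arc rises to a door. From each lower peg, an arc descends across the beam, turns left, and rises within the zone to a door to the left of $t_0$. These arcs and the rails are called \emph{wires}, and are pairwise disjoint. The faces are $L$ and $R$ at the two ends, $U_i$ above and $V_i$ below the $i$th hub, and $J_0,\dots,J_n$ in between. We write $M$ for the whole rectangle between $t_1$ and $t_2$.

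On every board, the beam is cut into separate sets midway between consecutive wires. Wires other than $t_0$ and $t_r$ are \emph{inner}. The leftmost face is \emph{home}.

For a face $\sigma$, let $\rim\sigma$ consist of the bricks, wires, beam pieces, pegs and hubs that meet its closure in $\fS$. For the leftmost and rightmost faces, we also include the two bricks just beyond the door of $t_0$ and of $t_r$, respectively. Let $\rim M$ consist of $t_1$, $t_2$ and the bricks and beam pieces meeting $M$. A rim is a set of \emph{variables}; in any arrangement, we use the same word for the union of their values. Note that a wire that does not belong to $\rim\sigma$ is adjacent in $G$ to no member of it.

Let $Y$ be the graph whose vertices are the faces of a board, with one edge for each inner wire. It has no multiple edges or triangles. We draw it in the board, each edge crossing its wire once, and fix a thin closed regular neighbourhood $N$ of it. On an outer board, let $\pi_S$ be the path from $L$ to $R$ through the $U_i$ with $i\in S$ and the $V_i$ with $i\notin S$. We identify $F$ with the fundamental group of $Y$ at $L$ by $a_i=\pi_{\{i\}}\pi_\emptyset^{-1}$. Then
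\begin{equation}\label{eq:track}
\pi_S\,\pi_\emptyset^{-1}=a_S.
\end{equation}

\medskip\noindent\textbf{Tokens.}
Each board has a \emph{token}, which in $\fS$ is the home vertex of $Y$. From left to right, the tokens are $p$, $m$, $q$. Each board also has two disjoint trees, its \emph{tether} and its \emph{guard}, which hang into it from doors above the home face. Both meet every inner wire at a point outside $N$, and both miss $t_0$, $t_r$, the beam and the pegs. The tether consists of a segment from its door to the token, together with some branches, and misses the hubs. The guard meets every hub and misses the token. To draw them, draw the segment, then the guard with one leaf on each hub, and then the branches. The last step is possible because the guard, hubs and pegs do not disconnect the board.

\medskip\noindent\textbf{The cellar.}
All wires, tethers and guards are now prolonged beyond their doors by disjoint arcs. These go round the outside of the building and enter the cellar through the sill. Each ends in a vertical segment, and the upper ends of these segments, the \emph{tips}, are level. (Further tips are added in Sec.~\ref{sec:undec}.) The purpose of the tips is that two sets which need to cross \emph{sometimes} can be kept in contact \emph{always}.

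Let the \emph{spine} be a horizontal segment in the cellar that passes above all tips and below both posts. A \emph{tooth} is the vertical segment from the spine to a tip, and a \emph{trunk} is the vertical segment from the spine to the lower end of a knob. These are building blocks, not sets of $\fS$. For each face $\sigma$ of each board, $\fS$ contains the \emph{comb of $\sigma$}: the union of the spine, the left trunk, and the teeth to all tips except those of wires in $\rim\sigma$.

Finally, the \emph{sheet} is a closed rectangle filling the hall except for a thin margin. It includes the three sets $N$, misses the bricks, and meets every other set that enters the hall.

\medskip
It is convenient to work with slightly less than $\varphi_G$. Let $\psi_1$ result from $\varphi_G$ by deleting the positive literals between tethers and wires, and the negative literals between the comb of any $\sigma$ and variables outside $\rim\sigma$. Let $\psi_0$ result from $\psi_1$ by deleting all literals that mention a link or a curtain.

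A polyhedral model of $\psi_0$ may look quite unlike $\fS$. Nevertheless, we can read off where each token is and how it got there. We pass to the sphere $\R^2\cup\{\infty\}$. If $\sigma$ is a face or $M$, let $E_\sigma$ be the set of points that cannot be joined to the floor by a path missing $\rim\sigma$. It is a closed polyhedron that includes $\rim\sigma$ and has its boundary in $\rim\sigma$. For a token $x$, put
\[
D(x)=\{\sigma \text{ a face of the board of } x \mid x\subseteq E_\sigma\}.
\]
Let $\gamma$ be a polygonal path from the door of the tether to $x$, within the union of that door, the tether and $x$. An \emph{itinerary} of $\gamma$ is a sequence of faces $\sigma_0,\dots,\sigma_s$ of the board, starting at home, such that $\gamma$ can be cut into consecutive, possibly constant, pieces lying in $E_{\sigma_0},\dots,E_{\sigma_s}$. Let $\tilde Y$ be the universal cover of $Y$. Its vertices are the homotopy classes of walks from home, and its \emph{root} is the class of the empty walk. Appendix~\ref{app:planar} proves:

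\begin{lemma}\label{lem:position}
In any polyhedral model of $\psi_0$, consecutive faces of an itinerary are equal or adjacent. The classes of all itineraries form a vertex or an edge $\tilde D(x)$ of $\tilde Y$, which projects onto $D(x)$. Moreover:
\begin{itemize}\itemsep=0pt
\item[\textup{(i)}] if $\fA\subseteq\fB$, then $\tilde D(x)$ in $\fA$ is a subset of $\tilde D(x)$ in $\fB$;
\item[\textup{(ii)}] on an outer board, $x$ lies in $E_L$, $E_M$ or $E_R$;
\item[\textup{(iii)}] if the tether meets no wire, then $\tilde D(x)$ is the root.
\end{itemize}
\end{lemma}

For each directed edge of $Y$, fix a \emph{push}: a rational PL isotopy, supported in a thin disc around that edge in $N$, which carries its first vertex along it to its second. For a walk $w$, let $h_w$ be the homeomorphism that results from performing its pushes in turn. A word $w$ in the generators of $F$ spells a closed walk. Let $\fS_w$ be $\fS$ with $h_w$ applied to the tether and guard of $p$.

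Then $\fS_w$ represents $G$. Indeed, $h_w$ fixes $p$, and every other set meeting $N$ is either the sheet or is in contact with the tether and guard outside $N$. (For links and curtains, this contact will be in the cellar.) The image under $h_w$ of the segment from the door to $p$ is homotopic, in the board less its hubs and pegs, to that segment followed by $w$. Hence
\begin{equation}\label{eq:Sw}
\tilde D(p)=\{w\}\quad\text{and}\quad \tilde D(q)=\{1\}\quad\text{in }\fS_w.
\end{equation}

\section{Undecidability in the Plane}\label{sec:undec}

We now couple the three tokens. A \emph{lock} is a pair $(A,B)$ of \emph{pockets} on two different boards, each pocket being a face or $M$. Its task is to prevent the two tokens from occupying their pockets at once. The locks are:
\begin{itemize}\itemsep=0pt
\item[(a)] $(L,R)$ and $(R,L)$, for $p$ and $q$;
\item[(b)] $(M,i)$ for $p$ and $m$, and $(i,M)$ for $m$ and $q$, where $i$ is odd;
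\item[(c)] $(\sigma,2j)$ for $p$ and $m$, where $\sigma$ is a face not on $\pi_{S_j}$, and $(2j,\sigma)$ for $m$ and $q$, where $\sigma$ is a face not on $\pi_{S'_j}$.
\end{itemize}
Thus $m$ selects a pair of tracks for $p$ and $q$, and the selection can change only while $p$ and $q$ are at the same end of their boards.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\scriptsize}]
\draw (0,0) rectangle (8,4); \draw (0,1.4)--(8,1.4);
\filldraw[fill=gray!20] (2.2,2.6) rectangle (3.1,4);
\filldraw[fill=gray!20] (5.5,2.6) rectangle (6.4,4);
\node at (2.65,3.75) {$A$}; \node at (5.95,3.75) {$B$};
\draw[line width=2.5pt,gray] (4.2,4)--(4.2,3.4); \node at (4.6,3.7) {post};
\foreach \x in {2.6,3.0,3.4,3.8,4.6,5.0,5.4,5.8} \draw (\x,-0.2)--(\x,0.7);
\draw[very thick] (1.2,3.2)--(1.2,0.4)--(7,0.4)--(7,3.2)--(5.95,3.2);
\draw[very thick] (6.1,0.4)--(6.1,0.7);
\fill (1.2,3.2) circle (2pt); \fill (5.95,3.2) circle (2pt);
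\draw[thick,densely dashed] (6.3,1.05)--(1.5,1.05)--(1.5,3.5)--(0.9,3.5)--(0.9,0);
\draw[thick,densely dashed] (4.2,1.05)--(4.2,3.4);
\foreach \x in {2.6,3.8,4.6,5.8} \draw[thick,densely dashed] (\x,1.05)--(\x,0.7);
\node at (7.35,2.3) {link}; \node at (4.75,2.1) {curtain};
\node at (2.8,1.57) {floor}; \node at (7.5,0.17) {sill};
\end{tikzpicture}
\caption{A lock, schematically. The right token is in its pocket, so the curtain reaches the sill by passing round the left one.}\label{fig:lock}
\end{figure}

Each lock contributes two disjoint sets to $\fS$ (Fig.~\ref{fig:lock}). Let the \emph{base} be a horizontal segment in the cellar, longer than the spine at both ends, that crosses all wires, tethers and guards below their tips. The \emph{link} of a lock consists of the base, a vertical spike rising from it to a new tip of its own, and two \emph{arms}. These are arcs from the left and right ends of the base to the left and right tokens of the lock. Each arm rises past the end of the spine, runs through the cellar to its zone, crosses the floor, and stays in that zone. It meets no other brick and no beam, hub or peg.

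If a token is at a vertex of $Y$ outside its pocket, its arm can be chosen \emph{clear}, that is, missing the wires in the rim of the pocket. We let it enter the board through $t_0$ or $t_r$ and then follow $Y$. For the pockets $U_i$ and $V_i$ we use $t_r$, since the lower wires all turn left and $Y$ stays connected without the pocket. For the other pockets we use the side on which the token lies.

The \emph{curtain} of the lock consists of the spine, the trunk of a post between the two boards, the teeth to all tips except those of its own link and of the wires in $\rim A\cup\rim B$, and an arc called the \emph{escape}. The escape starts on the spine, runs closely alongside a clear arm, rounds the token, returns along the other side of the arm, and drops to the sill beyond the end of the base. In $\fS$, every lock has a token outside its pocket, so this is possible.

This completes $\fS$. The graph $G$ does not depend on the choice of arms and escapes, because the contacts they might create are present anyway. A link meets exactly the floor, the sheet, its two tokens, all wires, tethers, guards, combs and other links, and all curtains but its own. A curtain meets exactly the floor, the sill, the sheet, its knob, all tethers, guards, combs and other curtains, all links but its own, and all wires outside $\rim A\cup\rim B$. The next two lemmas are proved in Appendices~\ref{app:planar} and~\ref{app:moves}.

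\begin{lemma}\label{lem:lock}
Let $(A,B)$ be a lock for the tokens $x$ and $y$. No polyhedral model of $\psi_1$ has both $x\subseteq E_A$ and $y\subseteq E_B$.
\end{lemma}

\begin{lemma}\label{lem:moves}
If $(w,1)\in H$, then $\fS\sim_G\fS_w$.
\end{lemma}

The converse of Lemma~\ref{lem:moves} comes from an invariant.

\begin{lemma}\label{lem:invariant}
One can assign a left coset of $H$ to each polyhedral model of $\psi_1$ so that $\sim_{\psi_1}$-equivalent models receive the same coset. If $\tilde D(p)=\{g\}$ and $\tilde D(q)=\{g'\}$ with $g,g'\in F$, the coset is $(g,g')H$.
\end{lemma}
\begin{proof}
If a vertex $c$ of $\tilde Y$ lies over a face on $\pi_S$, let $[c]_S\in F$ be the class of $c$ followed by the way back to $L$ along $\pi_S$. Choose a face in $D(m)$.

Suppose it is $2j$. By Lemma~\ref{lem:lock} and the locks (c), $D(p)$ is a vertex or an edge of $\pi_{S_j}$, and $D(q)$ is one of $\pi_{S'_j}$. We take the coset of $([c]_{S_j},[c']_{S'_j})$, where $c\in\tilde D(p)$ and $c'\in\tilde D(q)$. This pair is the same for all choices of $c$ and $c'$.

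Suppose it is odd. By the locks (b) and Lemma~\ref{lem:position}(ii), each of $D(p)$, $D(q)$ contains $L$ or $R$. By the locks (a), they contain the same one, and not the other. We take the coset of $([c]_\emptyset,[c']_\emptyset)$, where $c\in\tilde D(p)$ and $c'\in\tilde D(q)$ lie over that face.

If $D(m)$ has two faces, one is odd and the other is some $2j$, and we may use the same $c$, $c'$ for both. Over $L$, the two pairs are equal. Over $R$, \eqref{eq:track} gives
\[
([c]_\emptyset,[c']_\emptyset)=([c]_{S_j},[c']_{S'_j})\,(a_{S_j},a_{S'_j}).
\]
So the coset is well defined. If $\fA\subseteq\fB$, then by Lemma~\ref{lem:position}(i) any choices made for $\fA$ are available for $\fB$, and the cosets agree. The last assertion is immediate.
\end{proof}

From \eqref{eq:Sw} and Lemmas~\ref{lem:moves} and~\ref{lem:invariant},
\begin{equation}\label{eq:main}
\fS\sim_G\fS_w\quad\text{iff}\quad (w,1)\in H.
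\end{equation}

It remains to choose $H$. By the Novikov--Boone theorem, some finitely presented group $\Gamma$ has an r.e.-complete word problem. We may assume that all its relators have the form $a_S$. To see this, add for each generator $y$ a generator $\bar y$ and the relator $y\bar y$, and rewrite the relators without inverses. Then, for each original relator $y_1\cdots y_l$, append new generators $z_1,\dots,z_l$ to the list, and use instead the relators $\bar y_iz_i$ and $z_1\cdots z_l$ (where $\bar{\bar y}=y$).

Let the $(S_j,S'_j)$, $j\ge1$, be the pairs $(\{i\},\{i\})$ for $1\le i\le n$ and the pairs $(S,\emptyset)$ for the relators $a_S$. Mihailova's lemma states that the subgroup so generated is $\{(u,v)\mid u=v\text{ in }\Gamma\}$; see \cite[Ch.~IV]{LS}. Thus $(w,1)\in H$ iff $w=1$ in $\Gamma$. From now on, $H$ and $G$ are fixed accordingly.

\begin{theorem}\label{thm:deform}
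There is a graph $G$ for which the following problem is r.e.-complete: given two disc representations of $G$ by rational polygons, decide whether they are joined by a motion through representations of $G$. The answer is the same whether we allow arbitrary motions of compact connected sets, or only tame motions of polygons during which the \RCCE{} scenario is constant.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:motion}, both versions ask whether the inputs are $\sim_G$-equivalent. This is r.e., since a chain of inclusions can be made rational by replacing each set with the union of the squares it meets in one fine grid. For hardness, compute disc representations $\fD\sim_G\fS$ and $\fD_w\sim_G\fS_w$ by Lemma~\ref{lem:motion}(ii). By~\eqref{eq:main}, $\fD\sim_G\fD_w$ iff $w=1$ in $\Gamma$.
\end{proof}

Replacing each disc by a spiral close to its boundary (Appendix~\ref{app:motions}), we obtain:

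\begin{corollary}\label{cor:arcs}
For the string graph $G$, it is r.e.-complete to decide whether two representations by rational polygonal simple arcs can be continuously deformed into each other through representations by simple arcs.
\end{corollary}

The input to Theorem~\ref{thm:deform} is geometrical. We now make it purely qualitative. A motion of regular closed sets \emph{exhibits} the sequence of scenarios $\Sigma_1,\dots,\Sigma_l$ if $[0,1]$ can be divided into $l$ consecutive non-empty intervals, possibly single points, on the $i$th of which $\Sigma_i$ holds.

\begin{theorem}\label{thm:seq}
For some fixed finite set of variables, it is undecidable whether a given finite sequence of \RCCE{} scenarios is exhibited by a motion in $\R^2$. This holds for tame motions of simple polygons, for arbitrary motions of bounded connected regular closed sets, and for every class of motions in between.
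\end{theorem}
\begin{proof}
The variables are the vertices of $G$. In a model of $\psi_0$, a token that touches the comb of a face $\rho$ of its board is joined to the floor off $\rim\rho$, and so is not in $E_\rho$. Hence scenarios can dictate where the tokens go.

Let the non-empty word $w$ spell the walk $\sigma_0,\dots,\sigma_s$. For $0\le i\le s$, we obtain $\fT_i$ from $\fS$ as follows. Apply the first $i$ pushes to $p$, its tether and its guard. For each face $\rho\ne\sigma_i$ of the left board, extend the comb of $\rho$ to $p$ by an arc missing $\rim\rho$. This is possible because, in $\fS$, $\rim\rho$ cuts off only the face $\rho$ from the floor. Likewise, extend to $q$ the combs of the faces $\rho\neq L$ of the right board. In $\fT_0$, also delete the branches of the tethers, so that they meet no wire.

Let $\chi_i$ be $\psi_0$ together with the contacts of $p$ with the combs of its faces $\rho\notin\{\sigma_{i-1},\sigma_i\}$, and of $q$ with the combs of its faces $\rho\neq L$. Then
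\begin{equation}\label{eq:chain}
\fT_0\sim_{\chi_1}\cdots\sim_{\chi_s}\fT_s\sim_{\psi_1}\fS_w
\quad\text{and}\quad \fS\sim_{\psi_1}\fT_0.
\end{equation}
For the last two equivalences, note that $\fT_s\supseteq\fS_w$ and $\fS\cup\fT_0\models\psi_1$. To pass from $\fT_{i-1}$ to $\fT_i$, restore any deleted branches, retract the combs of $\sigma_{i-1}$ and $\sigma_i$, and add the edge $\sigma_{i-1}\sigma_i$ to the other combs of the left board. Then push $p$, its tether and its guard along that edge, letting the wire pass as in Appendix~\ref{app:moves}. Finally, change each comb to its new value by way of the union of the two.

Replace each arrangement in \eqref{eq:chain} by an equivalent disc representation of its own contact graph, and each equivalence by a tame motion (Lemma~\ref{lem:motion}). A tame motion is specified by finitely many simplicial maps, so it exhibits a finite sequence of scenarios. Once the combinatorial data and the sequence are fixed, the existence of suitable coordinates is a first-order statement about $\R$. By Tarski's theorem, such sequences can therefore be found by exhaustive search. Let $\bar\Sigma_w$ be their concatenation, with equal neighbours merged. It is computable from $w$. Note that the disc representations for $\fS_w$ and $\fS$ have the same scenario.

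If $w=1$ in $\Gamma$, Theorem~\ref{thm:deform} closes the gap in \eqref{eq:chain} with no change of scenario. So a tame motion of polygons exhibits $\bar\Sigma_w$.

Conversely, suppose that any motion exhibits $\bar\Sigma_w$. It passes, in order, through arrangements with the contacts of $\fT_0,\dots,\fT_s,\fT_0$, and satisfies $\chi_1,\dots,\chi_s,\psi_1$ on the intervals between them. Take thickenings of these arrangements and apply Lemma~\ref{lem:motion}(i). In the first and the last, $\tilde D(p)$ and $\tilde D(q)$ are the roots, by Lemma~\ref{lem:position}(iii). In models of $\chi_i$, we have $D(p)\subseteq\{\sigma_{i-1},\sigma_i\}$ and $D(q)=\{L\}$. So, by Lemma~\ref{lem:position}(i), along a chain of inclusions $\tilde D(p)$ stays within one lift of that edge, and $\tilde D(q)$ is constant. The contacts of $\fT_i$ force $D(p)=\{\sigma_i\}$. By induction, the thickening corresponding to $\fT_s$ has $\tilde D(p)=\{w\}$ and $\tilde D(q)=\{1\}$. Lemma~\ref{lem:invariant} now gives $(w,1)H=H$, whence $w=1$ in $\Gamma$.
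\end{proof}

\section{Motion in 3D}\label{sec:3d}

The stored group element survives because the guard stops the tether from growing a loop round a hub. In higher dimensions, a thin connected set stops nothing.

\begin{theorem}\label{thm:3d}
For $d\geq3$, any two ball representations of a graph in $\R^d$ are joined by a tame motion through ball representations.
\end{theorem}
\begin{proof}
Let $\fA$ and $\fB$ be the representations. In each of them choose, for every edge $xy$, a point interior to both $x$ and $y$, all these points being distinct. Inside each ball, draw a polygonal arc through the points chosen for its edges. This gives representations $\fA'\subseteq\fA$ and $\fB'\subseteq\fB$. Now join the two arcs of each variable by a third. As $d\ge3$, general position ensures that arcs of different variables meet only at their shared chosen points. We obtain a representation that includes both $\fA'$ and $\fB'$, and Lemma~\ref{lem:motion}(iii) applies.
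\end{proof}

\section{Conclusion}

Static topological inference in the plane is in \NP, and was known to become undecidable when Boolean operations are added. We have shown that continuous motion has the same effect, with no addition to the spatial vocabulary. By Theorem~\ref{thm:seq}, every spatio-temporal language able to prescribe a finite sequence of scenarios is undecidable over continuously moving discs. In particular, no transition graph captures their behaviour exactly, even if its nodes are entire scenarios. Any terminating test that accepts all genuine behaviours must also accept spurious ones. An analogous limit on the simulation of qualitative differential equations was found by Say and Ak{\i}n \cite{SA}.

The graph $G$ is large, and we do not know the least number of regions for which the problems are undecidable. The proofs also rely on regions being able to take arbitrarily complicated shapes. For polygons with a bounded number of moving vertices, the deformation problem is one of semi-algebraic motion planning, and so is decidable \cite{SchSh}. It would be useful to find qualitative restrictions that have the same effect.

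{\small

}

\appendix

\section{Motions of balls and arcs}\label{app:motions}

\begin{proof}[Proof of Lemma~\ref{lem:motion}]
(i) Replacing each set by the union of the closed cubes it meets in a fine grid gives a thickening. Any two thickenings of an arrangement include a third, and so are equivalent. A thickening of $\fA_t$ includes $\fA_s$ in its interior for all $s$ near $t$, and therefore includes a thickening of $\fA_s$. Thus the $\sim_\varphi$-class of the thickenings of $\fA_t$ is locally constant in $t$, hence constant.

For the other parts we use two standard facts about a connected open set $U\subseteq\R^d$, $d\ge2$. First, any PL ball in $U$ can be carried onto any other by a PL isotopy with compact support in $U$ (the disc theorem \cite[Ch.~3]{RS}). Second, given a PL ball $B$ and a finite set $Q$ in $U$, we can push out fingers from $B$ by such an isotopy $k_t$, so that $B\subseteq k_t(B)$ for all $t$ and $Q$ is interior to $k_1(B)$. Recall also that $U$ stays connected when finitely many points are removed.

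\emph{Witnesses} for a ball model are points $a_{xy}$ interior to both $x$ and $y$, and $b_{xy}$ interior to $x$ and outside $y$, for all ordered pairs required to be in contact. Suppose that connected open sets $U_x$ satisfy $\varphi$, and take any distinct points $a_{xy}\in U_x\cap U_y$ and $b_{xy}\in U_x$. The second fact, applied to $U_x$ less the points $b_{yx}$, yields a ball model inside the $U_x$ with these witnesses. In the same way, we can accommodate two disjoint systems of witnesses at once.

(ii) Apply this to the open $\varepsilon$-neighbourhoods of the given sets, in the maximum norm. For small $\varepsilon$, their closures form a polyhedral representation that includes both the old and the new one. In the plane, the conditions on the new polygons are open and decidable, so rational ones can be found by search.

(iii) Take a chain $\fA_0\subseteq\fC_1\supseteq\fA_1\subseteq\dots\supseteq\fA_l$ joining the two ball models. For small $\varepsilon$, choose a ball model inside the $\varepsilon$-neighbourhood of each intermediate $\fA_i$. Consecutive ball models then lie inside the $\varepsilon$-neighbourhood of one $\fC_i$. So we may assume that both models lie inside the same sets $U_x$. By interposing a model that accommodates witnesses for both, we may assume that they have the same witnesses. We may then change one variable $x$ at a time.

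Let $B$, $B'$ be the old and new values of $x$, and let $U$ be $U_x$ less the points $b_{yx}$. Let $O_1,O_2,\dots\subseteq U$ be small open neighbourhoods of the $a_{xy}$, inside $y$, and of the $b_{xy}$, outside $y$. It suffices to move $B$ to $B'$ within $U$ so that it always meets every $O_i$. Let $h_t$ carry $B$ to $B'$ in $U$. For each $t$ and $i$, some point of $U$ is mapped into $O_i$ at all times near $t$. By compactness, there is a finite set $Q\subseteq U$ such that $h_t(Q)$ meets every $O_i$ for every $t$. Take $k_t$ as above, and perform in turn the motions $k_t(B)$, $h_tk_1(B)$ and $h_1k_{1-t}(B)$. The moving ball includes $B$ in the first, $h_t(Q)$ in the second, and $B'$ in the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arcs}]
For hardness, parametrize each disc $x$ of a disc representation by an orientation-preserving PL embedding $f_x$ of a square. Let $\alpha_0$, defined on $[0,2]$, go twice round the boundary of the square. Extend it to a continuous semi-algebraic family $\alpha_\varepsilon$, where $\alpha_\varepsilon$ is a simple polygonal spiral in the square for $\varepsilon>0$.

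If $x$ and $y$ partially overlap, the boundary of each has a point interior to the other and a point outside it. Take a parameter interval on which $f_x\alpha_0$ runs between the inside and the outside of $y$, and one on which $f_y\alpha_0$ makes a full turn from a point outside $x$. On the boundary of their product, the map $(s,s')\mapsto f_x\alpha_0(s)-f_y\alpha_0(s')$ has no zero and has winding number $\pm1$. This persists under small perturbations. Hence, for any compact family of parametrized disc representations, the arcs $f_x\alpha_\varepsilon$ represent $G$ for all small $\varepsilon$.

For each of $\fD$ and $\fD_w$, fix rational parametrizations and compute, by Tarski's theorem, a rational $\varepsilon_0$ such that all $\varepsilon\le\varepsilon_0$ work. The two instances are the arcs $f_x\alpha_{\varepsilon_0}$. They are included in $\fD$ and $\fD_w$, so a deformation between them implies $\fD\sim_G\fD_w$. Conversely, a tame motion from $\fD$ to $\fD_w$ carries the parametrizations along, and any two orientation-preserving PL parametrizations of a disc are PL isotopic. So we may decrease $\varepsilon$, follow this compact family, and increase $\varepsilon$ again.

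For the upper bound, it suffices to show that any polygonal arc representation $\fA$ can be deformed into such spirals, for all small $\varepsilon$, for some disc representation $\fB\sim_G\fA$. Deformability then coincides with $\sim_G$. Take $\fB$ with the arcs of $\fA$ in the interiors of its discs, by choosing thin neighbourhoods and adding fingers to suitable witnesses. First prolong each arc $x$, inside its disc, so that it also crosses, transversally, the boundary of every disc overlapping its own, and ends very near its own boundary. Then continue it along a spiral so close to that boundary that the whole arc is simple. No old contact is lost and no forbidden one arises. Now all required contacts hold among the spirals, so each arc can be retracted from its other end to its spiral.
\end{proof}

\section{Reading positions in the plane}\label{app:planar}

Throughout, arrangements are polyhedral and lie on the sphere. Let the sets $X_1,\dots,X_l$ represent an induced cycle, and let $\Delta$ be a component of the complement of their union. A \emph{chord} in $\Delta$ is a polygonal path, not necessarily simple, with its ends in $\bigcup X_i$ and all other points in $\Delta$.

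\begin{lemma}\label{lem:chord}
Let $a,b,c,d$ be indices in cyclic order, at pairwise distance at least $3$. A chord in $\Delta$ from $X_a$ to $X_c$ meets every chord in $\Delta$ from $X_b$ to $X_d$.
\end{lemma}
\begin{proof}
In a common triangulation, take a shortest closed edge-walk $\gamma_1\cdots\gamma_l$ with $\gamma_i\subseteq X_i$. A repeated vertex would lie on one $\gamma_i$ or on two consecutive ones, and would allow a shortcut. So the walk is a Jordan curve, and $\Delta$ lies on one side of it. Prolong each chord at each end, within the set $X_i$ concerned, until it first meets the curve. This happens on $\gamma_{i-1}\gamma_i\gamma_{i+1}$. The prolonged paths lie in one closed Jordan domain and their ends alternate, so they meet. The four sets concerned are pairwise disjoint and miss $\Delta$, so the meeting point is on the original chords.
\end{proof}

From now on, $\Delta$ is the component of the complement of the inner cycle that includes the sheet. Tokens, beams and knobs meet the sheet and miss the bricks, so they lie in $\Delta$. We also use \emph{Janiszewski's theorem} \cite[Ch.~V]{Newman}: if two closed subsets of the sphere have connected intersection, and neither separates two given points, then nor does their union.

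\begin{proof}[Proof of Lemma~\ref{lem:position}]
Fix a board, with token $x$. Let $d$ be the door of its tether, let $T$ be the connected set formed by $d$, the tether and $x$, and let $E$ be the union of the $E_\sigma$ over its faces. As $x$ is connected and misses all rims, it lies in each $E_\sigma$ that it meets.

\smallskip\noindent\emph{Step 1: the complement of $E$ is connected.}
Order the faces from left to right, with $U_i$ just before $V_i$. By inspection of $\fS$, each rim shares with the union of the earlier rims a set of variables forming a path in $G$, and no unshared variable of the one is adjacent to an unshared variable of the other. So, in any model, the two unions have connected intersection. By Janiszewski's theorem and induction, the complement of $E$ is the component of the complement of all the rims that contains the floor. The same holds with $L,M,R$ in place of the faces.

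\smallskip\noindent\emph{Step 2: itineraries exist.}
Follow $x$ and the tether from a point of $x$ to the first point in $d$, obtaining a path $\gamma$. Its last point is in the rim of home, and its other points lie in $\Delta$. Suppose one of them, $z$, is not in $E$. By Step~1, a path from $z$ to the floor misses all rims. It first meets the inner cycle in a brick outside the rims, hence at least 3 bricks beyond the doors of $t_0$ and $t_r$. Together with part of $\gamma$, it gives a chord from $d$ to that brick which misses $t_0$, $t_r$ and the beam. But these three contain a chord between the doors of $t_0$ and $t_r$, contrary to Lemma~\ref{lem:chord}.

So $\gamma\subseteq E$, and its reverse has an itinerary. The last face of any itinerary is in $D(x)$, and any face of $D(x)$ can be appended to it. The same argument with $L,M,R$ proves~(ii).

\smallskip\noindent\emph{Step 3: itineraries are walks.}
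A wire not belonging to $\rim\sigma$ misses $E_\sigma$, since together with the comb of $\sigma$ it forms a connected set that meets the floor and misses $\rim\sigma$. If $\sigma$ is not home, then $d$ and its two neighbouring bricks also miss $E_\sigma$, since they are joined to $t_0$ by bricks missing $\rim\sigma$.

Let $K$ be the union of the guard, hubs, pegs, beam, $t_0$ and $t_r$ of the board, and all bricks of the inner cycle except those three. Then $K$ is connected, includes the floor, and misses $T$. Let $\sigma$, $\tau$ be distinct non-adjacent faces and $Z=E_\sigma\cap E_\tau$. No wire belongs to both rims, and at most one of the faces is home. So $Z$ misses the wires of the board and the three bricks. Its boundary lies in the two rims, and therefore in $K$. Hence:
\begin{quote}
$(*)$ a connected set that meets $d$ and misses $K$ also misses every such $Z$.
\end{quote}
Applied to $T$, this shows that consecutive faces of an itinerary are equal or adjacent, and that so are any two faces in $D(x)$. As $Y$ has no triangles, $D(x)$ is a vertex or an edge.

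\smallskip\noindent\emph{Step 4: itineraries agree.}
Take two paths with itineraries, and join their ends within $d$ and within $x$ to form a loop $\lambda\subseteq T\cap E$. Let $\omega$ be the closed walk consisting of the first itinerary followed by the reverse of the second. We must show that $\omega$ is null-homotopic.

Let $W$ be the component of the complement of $\lambda$ that includes $K$, and let $P$ be the complement of $W$. Then $P$ is a connected polyhedron in the sphere with non-empty connected complement, so it is simply connected. The complement of $E$ is connected, misses $\lambda$ and contains the floor; so it lies in $W$, and $P\subseteq E$. By $(*)$, the nerve of the closed cover $\{E_\sigma\cap P\}$ of $P$ is a subgraph of $Y$. Enlarge this cover to an open one with the same nerve. A partition of unity then gives a map $f\colon P\to Y$ that sends $E_\sigma\cap P$ into the open star of $\sigma$. The loop $f\lambda$ passes through the open stars of the vertices of $\omega$ in turn, and so is homotopic to $\omega$. It is null-homotopic because $\lambda$ is.

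Thus $\tilde D(x)$ is a lift of $D(x)$. For~(i), note that $T$ and all $E_\sigma$ grow with the model, so an itinerary remains one. For~(iii), if $\sigma$ is not home, then $T$ misses $\rim\sigma$ and includes $d$, so it misses $E_\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lock}]
First, the sill misses $\Delta$. Otherwise it lies in $\Delta$, and the bricks of the cellar contain a chord between the two corner bricks. A stalk, its knob, the sheet and a link contain a chord from the door of that stalk to the floor. These chords are disjoint, contrary to Lemma~\ref{lem:chord}.

Now suppose $x\subseteq E_A$ and $y\subseteq E_B$. The only brick that the link meets is the floor. So a path in the link from $x$ stays in $\Delta$ until it first reaches the floor. Before then it must meet $\rim A$, necessarily at a point $u$ of a wire $e\in\rim A$. Follow $e$ from $u$ to its first point on the inner cycle, which is in the door of $e$. Until then this path lies in $\Delta$, so it misses the sill, and hence the whole outer cycle. Similarly, we obtain a path from a point $u'$ of the link along a wire $e'\in\rim B$ to its door. Joining $u$ to $u'$ within the link gives a chord of the \emph{outer} cycle between the doors of $e$ and $e'$.

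The curtain, with its knob and stalk, contains a chord of the outer cycle from the door of the stalk to the sill. The link and the knob miss the outer cycle and meet the sheet, so both chords are in the same component. The door of the stalk lies between those of $e$ and $e'$, so by Lemma~\ref{lem:chord} the chords meet. But $\psi_1$ makes each of $e$, $e'$ and the link disjoint from each of the curtain, the knob and the stalk.
\end{proof}

\section{Constructing the deformation}\label{app:moves}

Here we prove Lemma~\ref{lem:moves}. By Lemma~\ref{lem:motion}(i), we may use any motions through representations of $G$.

A \emph{state} is a triple of faces, one for each of $p$, $m$, $q$. It is \emph{legal} if no lock has both tokens in their pockets. A lock is \emph{slack} if neither token is in its pocket. A polyhedral representation of $G$ is \emph{neat} over a state if it differs from $\fS$ only as follows:
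\begin{itemize}\itemsep=0pt
\item[--] the tokens are the vertices of $Y$ given by the state, and the tethers and guards are altered only within $N$;
\item[--] the arms and escapes may be other arcs joining the same objects. For each lock, they stay out of the third board; each arm stays on its own side of the line through the trunk; and the escape stays on the side of a token that is outside its pocket.
\end{itemize}

\noindent\textbf{Resetting a lock.}
Suppose a lock is slack, with its escape on the right, say. Add a clear left arm to the link, and delete the old left arm. Add an escape round the new arm to the curtain, and delete the old escape. Then replace the right arm by a clear one in the same way. Each change is an inclusion between representations of $G$, because the line through the trunk keeps the two sides apart. Repeating this if necessary, we can give a slack lock a form that depends only on the state, with its escape on whichever side we wish.

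\medskip\noindent\textbf{Moving a token.}
Let two legal states differ by moving a token $x$ from $\sigma$ to $\tau$ across the wire $e$, and take a neat representation over the first. Consider a lock with a pocket $A$ whose rim contains $e$. Exactly one of $\sigma$, $\tau$ lies in $A$, so the other token of the lock is outside its pocket. If $\sigma$ lies in $A$, the escape is on the side of that other token. If not, the lock is slack, and we put it there. Now no curtain that must avoid $e$ enters the board of $x$.

Apply the push from $\sigma$ to $\tau$ simultaneously to $x$, its tether and guard, and all links and curtains. Contacts among these sets do not change. The only other sets meeting the support of the push are the sheet, which includes it, and $e$. All required contacts with $e$ hold outside $N$, and the only moving set that must avoid $e$ is $x$ itself.

To let $x$ pass, take an arc $e'$ that differs from $e$ only within the support, and crosses the edge $\sigma\tau$ once, nearer to $\tau$. Before the push, change $e$ to $e'$ by way of $e\cup e'$. When $x$ is between the two crossing points, change it back in the same way. We arrive at a neat representation over the second state.

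\medskip\noindent\textbf{Performing the generators.}
For each $j$, the following tour from $(L,0,L)$ passes only through legal states. Move $m$ to $2j$. Move $p$ along $\pi_{S_j}$ to $J_n$, then $q$ along $\pi_{S'_j}$ to $J_n$, and then both to $R$. Move $m$ back to $0$. Move $p$, and then $q$, back along $\pi_\emptyset$ to $J_0$, and then both to $L$. By \eqref{eq:track}, the walks of $p$ and $q$ represent $(a_{S_j},a_{S'_j})$.

Let $(w,1)\in H$. Following these tours and their reverses, we pass from $\fS$ to a neat representation over $(L,0,L)$. On each board, the tether and guard have been moved by $h_\omega$, where $\omega$ is the closed walk of the token. For $p$, this walk is homotopic to $w$; for $m$ and $q$, it is null-homotopic.

\medskip\noindent\textbf{Reaching $\fS_w$.}
Consider the group of homeomorphisms of $N$ that fix its boundary pointwise. Evaluation at the home vertex makes it a fibre bundle over the interior of $N$ \cite[Sec.~4.2]{FM}. The pushes along a closed walk form a lift of that walk, starting at the identity. So, if $\omega$ and $\omega'$ are homotopic, $h_\omega$ and $h_{\omega'}$ are joined by a path of homeomorphisms that are supported in $N$ and fix the home vertex. Applying such a path to a tether and guard alone preserves $G$, for the reason given before \eqref{eq:Sw}. We thus reach a neat representation $\fA$ that differs from $\fS_w$ only in its links and curtains.

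Finally, take both $\fA$ and $\fS_w$ through the states
\[
(L,0,L),\ (L,1,L),\ (L,0,L),\ (J_0,0,L),\ (J_0,0,J_0).
\]
The locks (b) are slack in the first, the locks (c) in the second, and the locks (a) in the last. Reset each lock to the same form in both runs when it is slack, and treat it identically from then on. The two runs end in the same arrangement. Hence $\fS\sim_G\fA\sim_G\fS_w$, which proves Lemma~\ref{lem:moves}.\qed

\end{document}
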